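\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newcommand{\proof}{\noindent{\bf Proof.}\hspace{2mm}}
\newcommand{\fin}{$\Box$\par\medskip}
\newcommand{\ma}{{\cal A}}
\newcommand{\mb}{{\cal B}}
\newcommand{\mc}{{\cal C}}
\newcommand{\mi}{{\cal I}}
\newcommand{\mg}{{\cal G}}
\newcommand{\EFG}[1]{{\cal G}_{#1}(\ma,\mb)}
\newcommand{\I}{\forall}
\newcommand{\II}{\exists}
\newcommand{\oP}{{\mathbb P}}
\newcommand{\oR}{{\mathbb R}}
\newcommand{\oS}{{\mathbb S}}
\newcommand{\se}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
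\newcommand{\Col}{\mathrm{Col}}

\title{Determinacy of Ehrenfeucht-Fra\"\i ss\'e games:\\
all lengths, and Martin's Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Write $\EFG{\gamma}$ for the Ehrenfeucht-Fra\"\i ss\'e game with $\gamma$
rounds on the structures $\ma$ and $\mb$. It is determined when
$\gamma\le\omega$ and when both structures have cardinality $\le|\gamma|$.
We find all the other lengths and cardinalities for which it can always be
determined, and we show that for length $\omega_1$ this does not require the
Continuum Hypothesis.
\begin{atheorem}
Let $\gamma>\omega$ be an ordinal and $\lambda>|\gamma|$ a cardinal. Unless
$\gamma$ is a regular cardinal and $\lambda=\gamma^+$, there are $\ma$ and
$\mb$ of cardinality $\lambda$ with $\EFG{\gamma}$ non-determined.
\end{atheorem}
\begin{atheorem}
In the excluded case, determinacy for all $\ma$ and $\mb$ can be forced from a
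weakly compact cardinal. For length $\omega_1$ and cardinality $\aleph_2$ it
can be forced together with Martin's Axiom and $2^{\aleph_0}=\aleph_2$.
\end{atheorem}
\begin{atheorem}
PFA implies that $\EFG{\omega_1}$ is non-determined for some trees $\ma$ and
$\mb$ of cardinality $\aleph_2$. So does $2^{\aleph_0}>\aleph_2$, if
$I[\omega_2]$ contains a stationary set of ordinals of cofinality $\omega_1$.
\end{atheorem}
\end{abstract}

\section{Introduction.}

Throughout, $\ma$ and $\mb$ are structures in a common relational vocabulary.
In round $i<\gamma$ of the game $\EFG{\gamma}$, player $\I$ picks an element of
either structure and player $\II$ matches it with an element of the other. She
wins the play if the matched pairs form a partial isomorphism. A player {\em
wins the game} if he or she has a winning strategy, and the game is {\em
determined} if one of them wins it. We start from two facts in the paper of
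Mekler, Shelah and V\"a\"an\"anen \cite{MSV}.

\begin{proposition}\label{basic}
{\rm\cite[Propositions 1 and 2]{MSV}}
\begin{enumerate}
\item $\EFG{\gamma}$ is determined if $\ma$ and $\mb$ have cardinality
$\le|\gamma|$.
\item For $\kappa$ regular and $\ma,\mb$ of cardinality $\le\lambda$, player
$\II$ wins $\EFG{\kappa}$ if and only if the collapse $\Col(\kappa,\lambda)$ of
$\lambda$ to $\kappa$ forces $\ma\cong\mb$.
\end{enumerate}
\end{proposition}

For $\gamma>\omega$ let $n(\gamma)$ be the least $\lambda$ such that
$\EFG{\gamma}$ is non-determined for some $\ma$ and $\mb$ of cardinality
$\le\lambda$. Thus $n(\gamma)\ge|\gamma|^+$. Non-determined games of countable
length go back to Hyttinen \cite{Hyt}. The main theorems of \cite{MSV} say that
$n(\omega_1)\le\aleph_3$ in ZFC, that $\Box_{\omega_1}$ implies
$n(\omega_1)=\aleph_2$, and that $n(\omega_1)=\aleph_3$ is consistent relative
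to a measurable cardinal. Hyttinen, Shelah and V\"a\"an\"anen \cite{HSV} proved
that ``CH and $n(\omega_1)=\aleph_3$'' is equiconsistent with a weakly compact
cardinal. Under assumptions on cardinal arithmetic they also found
non-determined games on models of cardinality $\aleph_3$ of unclassifiable
theories.

Our first result (Theorem~\ref{all}) treats every length, in ZFC:
\[
\begin{array}{ll}
n(\gamma)=|\gamma|^+&\mbox{if $\gamma>\omega$ is not a regular cardinal,}\\[1mm]
n(\kappa)\in\{\kappa^+,\kappa^{++}\}&\mbox{if $\kappa>\omega$ is a regular
cardinal.}
\end{array}
\]
For example, $n(\omega_1+1)=\aleph_2$, so the determinacy theorem of
\cite{MSV} becomes refutable when one round is added to the game. Also
$n(\aleph_\omega)=\aleph_{\omega+1}$, whatever large cardinals there may be.
Both values in the second line can occur (Proposition~\ref{square} and
Theorem~\ref{det}). So, granting weakly compact cardinals, the result is best
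possible.

The models of $n(\omega_1)=\aleph_3$ in \cite{MSV} and \cite{HSV} satisfy CH.
The strategy of $\II$ in those papers comes from a countably closed forcing
which adds an elementary embedding with critical point $\omega_2$. Our second
result (Theorem~\ref{det}) gives $n(\omega_1)=\aleph_3$ together with Martin's
Axiom and $2^{\aleph_0}=\aleph_2$. The last section (Theorem~\ref{non}) sets
limits to this. Martin's Axiom cannot be replaced by PFA, and the model cannot
be obtained by c.c.c.\ forcing over the earlier ones. Moreover,
$n(\omega_1)=\aleph_3$ implies $2^{\aleph_0}\le\aleph_2$ unless the
approachability ideal $I[\omega_2]$ is trivial on cofinality $\omega_1$. We
have not been able to remove this last proviso.

Our structures are made of Boolean groups whose zero has been forgotten. This
is a familiar device, used for long games by Shelah \cite{Sh907}. The forcing
in Section~3 follows the pattern of Magidor \cite{Mag}, as does that of
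\cite{HSV}. Gilton, Levine and Stejskalov\'a \cite{GLS} used this pattern
without CH to obtain stationary reflection together with the tree property. To
get strategies for $\II$ we combine it with Baumgartner's method of sealing
trees \cite{Bau}.

Unexplained notation is that of \cite{Jech}. We put
$S^\lambda_\theta=\{\alpha<\lambda:\cf(\alpha)=\theta\}$, and ``cub'' means
closed and unbounded. A forcing is {\em $\kappa$-closed} if descending
sequences of length $<\kappa$ have lower bounds. We take $\Col(\kappa,\lambda)$
to be the tree $\lambda^{<\kappa}$.

\section{A non-determined $\EFG{\gamma}$ with $\ma$ and $\mb$ of cardinality
$|\gamma|^+$.}

We first translate a cub game on $\lambda$ into an Ehrenfeucht-Fra\"\i ss\'e
game. Each element of the structures carries only finitely many ordinals, which
is why no cardinal arithmetic is needed. We then find non-determined cub games.

Let $\lambda$ be regular and uncountable, $U\se\lambda$ a set of nonzero limit
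ordinals, and $\gamma<\lambda$. In round $i<\gamma$ of the game
$\Gamma_\gamma(U)$, player $\I$ plays $\alpha_i<\lambda$. Then $\II$ plays a
successor ordinal $\beta_i<\lambda$ greater than $\alpha_i$ and all her earlier
moves. Put
\[\delta_i=\sup\{\beta_j:j<i\}.\]
Player $\II$ wins if $\delta_i\notin U$ for all $i<\gamma$. Only limit $i$
matter here.

We view a strategy of $\I$ as a function $\tau:\lambda^{<\lambda}\to\lambda$,
applied to the earlier moves of $\II$. Fewer than $\lambda$ strategies have a
pointwise supremum. Moves of $\II$ which are legal against the supremum are
legal against each of the strategies.

\begin{lemma}\label{code}
Let $\theta<\lambda$ be infinite regular cardinals and $U\se S^\lambda_\theta$.
There are $\ma$ and $\mb$ of cardinality $\lambda$, with three binary
predicates, such that for all $\gamma<\lambda$:
\begin{enumerate}
\item If $\I$ wins $\EFG{\gamma}$, then he wins $\Gamma_\gamma(U)$.
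\item If $\gamma>\theta$ and $\II$ wins $\EFG{\gamma}$, then she wins
$\Gamma_{\theta+1}(U)$.
\end{enumerate}
\end{lemma}

\proof
For $\delta\in U$ fix a closed cofinal subset $L_\delta$ of $\delta$ of order
type $\theta$. Let $\mi$ be the set of intervals $[a,b)$ with $a<b<\lambda$ and
$a\notin U$, and let $\mi_\alpha=\{J\in\mi:\alpha\in J\}$. Consider the pairs
$(\alpha,u)$ with $\alpha<\lambda$ and $u$ a finite subset of $\mi_\alpha$. We
call $\alpha$ the {\em level} of the pair. The universe of $\ma$ consists of
the pairs with $|u|$ even, and that of $\mb$ of the pairs with $|u|$ odd. Both
have elements on every level. The predicates are defined in both by
\begin{eqnarray*}
(\alpha,u)\prec(\beta,v)&\iff&\alpha<\beta,\\
(\alpha,u)\mathrel{L}(\beta,v)&\iff&\beta\in U\mbox{ and }\alpha\in L_\beta,\\
(\alpha,u)\mathrel{E}(\beta,v)&\iff&u\cap\mi_\beta=v\cap\mi_\alpha.
\end{eqnarray*}

Suppose an ordinal $\rho$ is partitioned into members of $\mi$, and let
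$J_\alpha$ be the piece containing $\alpha$. Then
$\{J_\alpha\}\cap\mi_\beta=\{J_\beta\}\cap\mi_\alpha$ for $\alpha,\beta<\rho$.
Hence
\begin{equation}\label{shift}
(\alpha,u)\mapsto(\alpha,u\bigtriangleup\{J_\alpha\})
\end{equation}
is an isomorphism between the parts of $\ma$ and $\mb$ below level $\rho$.

To prove 1, let $\tau$ be a winning strategy of $\I$ in $\EFG{\gamma}$. While
playing $\Gamma_\gamma(U)$ he simulates a play by $\tau$, and takes for
$\alpha_i$ the level of the $i$th move of $\tau$. As long as $\II$ has not
lost, the intervals $[\delta_j,\beta_j)$, $j\le i$, belong to $\mi$ and
partition $\beta_i$. He answers $\tau$ by the corresponding map (\ref{shift})
or its inverse. These maps extend one another. So if $\II$ won the play of
$\Gamma_\gamma(U)$, then $\tau$ would lose the simulated play.

To prove 2, note that $\II$ has a winning strategy $\sigma$ in
$\EFG{\theta+1}$. In the rounds $i<\theta$ it preserves levels. Indeed, suppose
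$x$ is matched with an element of a lower level $\alpha$. Then $\I$ plays an
element of level $\alpha$ on the side of $x$, and the answer has a still lower
level. Repeating this, he gets an infinite descending sequence of ordinals.

\begin{claim}\label{trap}
Let $\delta\in U$. There is no play of $\theta$ rounds by $\sigma$ in which
$\I$ plays $(\alpha,\emptyset)$ for cofinally many $\alpha\in L_\delta$, and
all intervals in the answers have right endpoint $<\delta$.
\end{claim}

Given such a play, let $\I$ play $(\delta,\emptyset)$ in round $\theta$, and
let $(\delta',v)$ be the answer. As $L$ is preserved, $\delta'\in U$ and
$L_{\delta'}$ contains a cofinal subset of $L_\delta$. This subset has order
type $\theta$, so it is cofinal in $\delta'$ too. Thus $\delta'=\delta$. Since
$|v|$ is odd there is some $[a,b)\in v$, and $a<\delta<b$ because $a\notin U$.
Take a move $(\alpha,\emptyset)$ with $a<\alpha<\delta$ and its answer
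$(\alpha,u)$. We have $(\alpha,\emptyset)\mathrel{E}(\delta,\emptyset)$, so
$(\alpha,u)\mathrel{E}(\delta,v)$, so $[a,b)\in u$. Then $b<\delta$, a
contradiction. The claim is proved.

Suppose $\theta>\omega$. In round $i<\theta$ of $\Gamma_{\theta+1}(U)$ player
$\II$ submits $(\delta_i,\emptyset)$ to $\sigma$ and chooses $\beta_i$ above
all the endpoints in the answer. The set $\{\delta_i:i<\theta\}$ is cub in
$\delta_\theta$, so $\delta_\theta\notin U$ by Claim~\ref{trap}. For limit
$i<\theta$ we have $\cf(\delta_i)<\theta$. Hence she wins.

Suppose $\theta=\omega$. There is a cub set $D$ of $\delta$ such that $\sigma$
answers every finite sequence of moves $(\alpha,\emptyset)$, $\alpha<\delta$,
using only endpoints $<\delta$. By Claim~\ref{trap}, $D\cap U=\emptyset$. So
$\II$ wins by playing successors of elements of $D$.
\fin

The next lemma is a version for games of the characterization of fat
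stationary sets by Abraham and Shelah \cite{AS}.

\begin{lemma}\label{fat}
Let $\gamma<\lambda$. If $\I$ does not win $\Gamma_{\theta+1}(U)$ for any
infinite regular $\theta\le\gamma$, then he does not win
$\Gamma_{\gamma+1}(U)$.
\end{lemma}

\proof
Say that a strictly increasing sequence $s$ of successor ordinals below
$\lambda$ {\em beats} $\tau$ if $s(i)>\tau(s\rest i)$ for all $i\in\dom(s)$,
and no initial segment of $s$, including $s$ itself, has its supremum in $U$.
Then $\I$ fails to win $\Gamma_{\gamma+1}(U)$ exactly when
\begin{description}
\item[$(*)_\gamma$] every $\tau$ is beaten by a sequence of length $\gamma$.
\end{description}
If $(*)_\gamma$ holds, $s$ beats $\tau$ and $\rho<\lambda$, then we can extend
$s$ by $\gamma$ further terms, all above $\rho$, and still beat $\tau$. To see
this, apply $(*)_\gamma$ to $t\mapsto\max\{\tau(s^\frown t),\sup s,\rho\}$.

We prove $(*)_\gamma$ by induction. Zero and successor steps are trivial, and
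regular $\gamma$ are covered by the hypothesis. So let $\gamma$ be a limit with
$\theta=\cf(\gamma)<\gamma$. Let $\la\gamma_j:j\le\theta\ra$ be strictly
increasing and continuous with $\gamma_0=0$ and $\gamma_\theta=\gamma$.

Given $\tau$, we define a strategy $\tau'$ by recursion on the length of its
argument. At the same time we attach to each $t$ of length $j\le\theta$ which
beats $\tau'$ a sequence $s_t$ of length $\gamma_j$ which beats $\tau$. Let
$s_\emptyset=\emptyset$. If $s_t$ is defined and $j<\theta$, use the induction
hypothesis to extend $s_t$ to a sequence $s$ of length $\gamma_{j+1}$ which
beats $\tau$ and has its new terms above $\sup t$. Put $\tau'(t)=\sup s$, and
$s_{t^\frown\beta}=s$ for successor ordinals $\beta>\sup s$. If $t$ has limit
length $j$ and beats $\tau'$, let $s_t=\bigcup_{k<j}s_{t\rest k}$. The two
sequences interleave, so $\sup s_t=\sup t\notin U$ and $s_t$ beats $\tau$. On
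all other arguments let $\tau'$ be $0$.

By $(*)_\theta$ some $t$ of length $\theta$ beats $\tau'$. Then $s_t$ has
length $\gamma$ and beats $\tau$.
\fin

\begin{theorem}\label{all}
Let $\gamma>\omega$ be an ordinal and $\lambda>|\gamma|$ a cardinal. If
$\gamma$ is a regular cardinal, assume $\lambda>\gamma^+$. Then there are $\ma$
and $\mb$ of cardinality $\lambda$, with three binary predicates, such that
$\EFG{\gamma}$ is non-determined.
\end{theorem}

\proof
In the structures of Lemma~\ref{code} the predicate $E$ is reflexive. So we can
add to both of them the same infinite number of points which stand in no
relation, without affecting who wins. It is therefore enough to treat the least
$\lambda$ allowed. Then $\lambda=\mu^+$ and one of the following cases holds.

\medskip\noindent{\bf Case 1.} {\em Every regular $\theta\le\gamma$ is smaller
than $\mu$.} This happens if $\mu=|\gamma|$ is singular, and if $\gamma$ is
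regular and $\mu=\gamma^+$.

Let $U_\xi$, $\xi<\lambda$, be disjoint stationary subsets of
$S^\lambda_\omega$. For regular $\theta<\mu$ let $W_\theta$ be the set of $\xi$
such that $\I$ wins $\Gamma_{\theta+1}(U_\xi)$. Then $|W_\theta|\le\theta$.
Otherwise, since $\theta^+<\lambda$, we could take the supremum of winning
strategies for $\theta^+$ different $\xi$. In any play against it the set
$\{\delta_i:i\le\theta\}$ would meet $\theta^+$ disjoint sets, which is absurd.

So some $\xi<\lambda$ belongs to no $W_\theta$. Let $U=U_\xi$. By
Lemma~\ref{fat}, $\I$ does not win $\Gamma_\gamma(U)$. Nor does $\II$ win
$\Gamma_{\omega+1}(U)$, for $\I$ can play a sequence cofinal in some
$\delta\in U$ which is closed under her strategy. Now apply Lemma~\ref{code}
with $\theta=\omega$.

\medskip\noindent{\bf Case 2.} {\em $\mu$ is regular and $\mu<\gamma<\mu^+$.}

Let $S=S^\lambda_\mu$. For $X\se S$, player $\I$ wins a play of
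$\Gamma_{\mu+1}(X)$ just in case $\delta_\mu\in X$. Let $\cal F$ be the family
of $X\se S$ such that $\I$ wins $\Gamma_{\mu+1}(X)$. It is closed upwards,
contains the final segments of $S$, and does not contain $\emptyset$. Taking
suprema of strategies, we see that it is a $\lambda$-complete filter.

If $\II$ wins $\Gamma_{\mu+1}(X)$ with a strategy $\sigma$, then
$S\setminus X\in\cal F$. Indeed, in round $i$ let $\I$ submit $\delta_i$ to
$\sigma$ and use the answer as his own move. The real and the simulated play
then have the same supremum after $\mu$ rounds, and it is not in $X$.

By Ulam's theorem there is no nonprincipal $\mu^+$-complete ultrafilter on
$\mu^+$. So there is $U\se S$ with $U,S\setminus U\notin\cal F$, and neither
player wins $\Gamma_{\mu+1}(U)$. For $\theta<\mu$, player $\I$ loses every play
of $\Gamma_{\theta+1}(U)$. By Lemma~\ref{fat} he does not win
$\Gamma_\gamma(U)$. Now apply Lemma~\ref{code} with $\theta=\mu$.
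\fin

\begin{corollary}
If $\gamma>\omega$ is not a regular cardinal, then $n(\gamma)=|\gamma|^+$. If
it is, then $n(\gamma)$ is $\gamma^+$ or $\gamma^{++}$.
\end{corollary}

The argument from $\Box_{\omega_1}$ in \cite{MSV} carries over to these
structures and gives the smaller value.

\begin{proposition}\label{square}
If $\kappa>\omega$ is regular and $\Box_\kappa$ holds, then
$n(\kappa)=\kappa^+$.
\end{proposition}

\proof
A standard form of $\Box_\kappa$ provides a stationary
$U\se S^{\kappa^+}_\omega$ and cub sets $C_\delta\se\delta$, for limit
$\delta<\kappa^+$, such that $\varepsilon\notin U$ and
$C_\varepsilon=C_\delta\cap\varepsilon$ for all limit points
$\varepsilon<\delta$ of $C_\delta$. As in Case 1 above, it suffices to defeat a
given strategy $\tau$ of $\I$ in $\Gamma_\kappa(U)$.

Take $M\prec H(\chi)$, $\chi$ large, containing $\tau$ and the square sequence,
such that $\delta=M\cap\kappa^+$ is an ordinal of cofinality $\kappa$. Let
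$\II$ always play the least legal $\varepsilon+1$ with $\varepsilon<\delta$ a
limit point of $C_\delta$. The position before round $i<\kappa$ is definable
from $\tau$, $i$ and some $C_\varepsilon$ with $\varepsilon<\delta$. So it is
in $M$, whence $\alpha_i<\delta$ and she can go on. For limit $i<\kappa$,
$\delta_i$ is a limit point of $C_\delta$ and so is not in $U$.
\fin

\section{$\EFG{\omega_1}$ can be determined for all $\ma$ and $\mb$ of
cardinality $\aleph_2$ under Martin's Axiom.}

In this section $\kappa$ is regular and uncountable and $\lambda>\kappa$. We
work with a general $\kappa$, since the same proof then shows that the
exception in Theorem~\ref{all} is needed.

It is convenient to forget the vocabulary. Let $Z$ be a family of finite
subsets of $\lambda\times\lambda$. In round $i<\kappa$ of the game $\mg(Z)$,
player $\I$ chooses one coordinate of a pair $b(i)\in\lambda\times\lambda$ and
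$\II$ chooses the other. She wins if all finite subsets of the range of $b$ are
in $Z$. If $\ma$ and $\mb$ have cardinality $\le\lambda$, then $\EFG{\kappa}$
is equivalent to such a game: list both structures in length $\lambda$, with
repetitions allowed, and let $Z$ describe the finite partial isomorphisms.

For $\delta\le\lambda$, a {\em $\delta$-solution} of $Z$ is a function
$b:\kappa\to\delta\times\delta$ such that all finite subsets of its range are
in $Z$, and each ordinal $<\delta$ occurs both as a first and as a second
coordinate. Let $T$ be the tree $(\lambda\times\lambda)^{<\kappa}$. Given an
enumeration $T=\{t_\xi:\xi<\lambda\}$, let $S(Z)$ be the set of
$\delta\in S^\lambda_\kappa$ for which $Z$ has a $\delta$-solution $b$ with
\begin{equation}\label{approx}
\{b\rest i:i<\kappa\}\se\{t_\xi:\xi<\delta\}.
\end{equation}
The next lemma refines arguments of \cite{MSV}. The added requirement
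(\ref{approx}) is what lets us do without CH.

\begin{lemma}\label{crit}
\begin{enumerate}
\item If a condition of a $\kappa$-closed forcing forces that $Z$ has a
$\lambda$-solution, then $\II$ wins $\mg(Z)$.
\item If $\lambda=\kappa^+=|T|$ and $S(Z)$ is non-stationary, then $\I$ wins
$\mg(Z)$.
\end{enumerate}
\end{lemma}

\proof
For 1, player $\II$ builds a descending sequence of conditions. In each round
she decides a partner, in the generic solution, for the move of $\I$, and plays
it.

For 2, fix a cub set $C$ disjoint from $S(Z)$. Before round $i$, player $\I$
chooses $\delta_i\in C$ above the earlier $\delta_j$, above all ordinals played
so far, and above an index $\xi$ with $t_\xi=b\rest i$. Since
$|\delta_i|\le\kappa$, he can arrange by bookkeeping to play every element of
every $\delta_i$ in both coordinates. Let
$\delta=\sup_{i<\kappa}\delta_i\in C$. If $\II$ won, the play $b$ would witness
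$\delta\in S(Z)$.
\fin

We need two known facts about trees of height $\omega_1$, and recall their
proofs. By a {\em branch} of such a tree we mean one of length $\omega_1$.

\begin{lemma}\label{silver}
{\rm(Silver)} If $Y$ is a tree of height $\omega_1$ and $|Y|<2^{\aleph_0}$,
then $\omega_1$-closed forcing adds no new branch to $Y$.
\end{lemma}

\proof
Given a name for a new branch, build a binary tree of conditions $p_s$,
$s\in2^{<\omega}$, such that $p_{s^\frown0}$ and $p_{s^\frown1}$ force
incomparable nodes into the branch. Fix a level above all these nodes. For each
$x\in2^\omega$ some lower bound of the $p_{x\rest n}$ decides the node of the
branch on that level. This gives $2^{\aleph_0}$ different nodes.
\fin

\begin{lemma}\label{seal}
{\rm(Baumgartner \cite{Bau})} For each tree $Y$ of height $\omega_1$ there is a
proper forcing $\oS(Y)$, smaller than any inaccessible above $|Y|$, such that
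in every extension of $V^{\oS(Y)}$ with the same $\omega_1$ all branches of $Y$
belong to $V$.
\end{lemma}

\proof
Add $|Y|^+$ Cohen reals. This forcing has property K, so it adds no branch.
Next collapse $Y$ and its set of branches to cardinality $\le\aleph_1$ with
countable conditions. By Lemma~\ref{silver} this adds no branch either. List
the branches without repetition as $b_\xi$, in length $\le\omega_1$, and pick
$s_\xi\in b_\xi\setminus\bigcup_{\eta<\xi}b_\eta$. The sets
$b^*_\xi=\{t\in b_\xi:t\ge s_\xi\}$ are disjoint. The tree
$Y'=Y\setminus\bigcup_\xi(b^*_\xi\setminus\{s_\xi\})$ has no uncountable chain.
By \cite{BMR} a c.c.c.\ forcing makes it a countable union of antichains, and
this is the last step of $\oS(Y)$.

Suppose that $b$ is a branch in a further extension, different from all
$b_\xi$. We show that $b\cap Y'$ is cofinal in $b$, so that $\omega_1$ has been
collapsed. Let $t\in b\setminus Y'$, say $t\in b^*_\xi$, and take
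$t'\in b\setminus b_\xi$. Then $t'>t$. If $t'\notin Y'$, then $t'\in b^*_\eta$
for some $\eta\ne\xi$. Now $s_\eta\in b\cap Y'$, and $s_\eta>t$ since
$t\notin b^*_\eta$.
\fin

\begin{theorem}\label{det}
Let $\kappa$ be regular and uncountable, and let $\lambda>\kappa$ be weakly
compact.
\begin{description}
\item[(a)] There is a $\kappa$-closed forcing extension in which
$\lambda=\kappa^+$ and $\EFG{\kappa}$ is determined for all $\ma$ and $\mb$ of
cardinality $\le\kappa^+$.
\item[(b)] There is a forcing extension in which Martin's Axiom holds,
$2^{\aleph_0}=\aleph_2=\lambda$, and $\EFG{\omega_1}$ is determined for all
$\ma$ and $\mb$ of cardinality $\le\aleph_2$.
\end{description}
\end{theorem}

The case $\kappa=\omega_1$ of (a) is due to \cite{HSV}.
\medskip

\proof
We prove both parts together, with $\kappa=\omega_1$ in (b). After adding a
Cohen subset of $\lambda^+$ we may assume $2^\lambda=\lambda^+$.

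\medskip\noindent{\bf The collapse.}
In (a), let $\oR$ be the product of the $\Col(\kappa,\delta)$,
$\kappa\le\delta<\lambda$, with supports of size $<\kappa$.

In (b), let $\oR$ be the following countable support iteration of proper
forcings, of length $\lambda$. At an inaccessible stage $\delta$, let
$T_\delta$ be the tree $(\delta\times\delta)^{<\omega_1}$ of the current model
$V[G_\delta]$. We first add a generic $c_\delta$ for $\Col(\omega_1,\delta)$,
and then force with $\oS(T_\delta)$ as defined in $V[G_\delta][c_\delta]$. At
the other stages we force with c.c.c.\ posets of size $\le\aleph_1$, chosen by
the usual bookkeeping for Martin's Axiom. Since $\oR$ is proper,
Lemma~\ref{seal} gives:
\begin{description}
\item[$(\dagger)$] For every inaccessible $\delta<\lambda$, $\oR$ forces that
all branches of $T_\delta$ are in $V[G_\delta][c_\delta]$.
\end{description}

In both cases $\oR\se V_\lambda$ and $\oR$ has the $\lambda$-c.c. Let $G$ be
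$\oR$-generic. In $V[G]$ we have $\lambda=\kappa^+=\lambda^\kappa$ and
$2^\lambda=\lambda^+$. In case (b) we also have Martin's Axiom and
$2^{\aleph_0}=\aleph_2$. Fix in $V[G]$ an enumeration
$\la t_\xi:\xi<\lambda\ra$ of the tree $T$ of $V[G]$.

\medskip\noindent{\bf Adding cub sets.}
In $V[G]$ we define forcings $\oP_\alpha$, $\alpha\le\lambda^+$, and
$\oP_\beta$-names $\dot Z_\beta$, $\dot S_\beta$ for $\beta<\lambda^+$. Here
$\dot Z_\beta$ names a family of finite subsets of $\lambda\times\lambda$, and
it is forced that
\[
\dot S_\beta=\left\{\begin{array}{ll}
\emptyset&\mbox{if $\II$ wins $\mg(\dot Z_\beta)$,}\\
S(\dot Z_\beta)&\mbox{otherwise.}\end{array}\right.
\]
A condition of $\oP_\alpha$ is a function $p\in V[G]$ with $\dom(p)\se\alpha$
and $|\dom(p)|\le\kappa$, such that for all $\beta\in\dom(p)$:
\begin{description}
\item[(P1)] $p(\beta)$ is a closed bounded subset of $\lambda$.
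\item[(P2)] $p\rest\beta\in\oP_\beta$ and
$p\rest\beta\Vdash p(\beta)\cap\dot S_\beta=\emptyset$.
\end{description}
We let $q\le p$ if $\dom(p)\se\dom(q)$ and $q(\beta)$ end-extends $p(\beta)$
for all $\beta\in\dom(p)$. For $\beta<\alpha$, restriction is a projection of
$\oP_\alpha$ onto $\oP_\beta$.

A descending sequence of length $<\kappa$ has a greatest lower bound, obtained
by taking the closure of the union in each coordinate. This is a condition
because the points added have cofinality $<\kappa$. In particular $T$ does not
change. From $\lambda^\kappa=\lambda$ we get $|\oP_\alpha|\le\lambda$ for
$\alpha<\lambda^+$, and a $\Delta$-system argument shows that $\oP_{\lambda^+}$
has the $\lambda^+$-c.c. So we can choose the names in such a way that every
$Z$ in the final model is the value of some $\dot Z_\beta$.

\begin{claim}\label{dist}
For $\alpha<\lambda^+$, the intersection of $\kappa$ dense open subsets of
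$\oP_\alpha$ is dense.
\end{claim}

We use induction on $\alpha$. Let $p\in\oP_\alpha$ and let $D_i$, $i<\kappa$,
be dense and open.

Write $\oP_\alpha=\{p_\xi:\xi<\lambda\}$ and define a map $\pi$ from
$\Col(\kappa,\lambda)$ to $\oP_\alpha$ as follows. Let $\pi(\emptyset)=p$. Let
$\pi(s^\frown\xi)$ be $p_\xi$ if $p_\xi\le\pi(s)$, and $\pi(s)$ otherwise. At
limits take greatest lower bounds. For each $\beta\le\alpha$ the map
$s\mapsto\pi(s)\rest\beta$ is a projection onto the part of $\oP_\beta$ below
$p\rest\beta$. So a generic $c$ for $\Col(\kappa,\lambda)$ over $V[G]$ induces
generics $g_\beta$ for the $\oP_\beta$, and $V[G][c]$ is an extension of
$V[G][g_\beta]$ by the forcing $\{s:\pi(s)\rest\beta\in g_\beta\}$. A chain of
length $<\kappa$ in this forcing belongs to $V[G]$. Its union is again in the
forcing, because the generic filter $g_\beta$ contains the greatest lower
bounds of its descending sequences of length $<\kappa$. Thus:
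\begin{description}
\item[$(\ddagger)$] $V[G][c]$ is a $\kappa$-closed extension of
$V[G][g_\beta]$, for every $\beta\le\alpha$.
\end{description}

In $V$, take a transitive $M\prec H(\lambda^+)$ of cardinality $\lambda$ with
$M^{<\lambda}\se M$. We let $M$ contain $V_\lambda$, $\oR$, and $\oR$-names for
the iteration up to $\alpha$, for $\pi$, and for the sequences of the $t_\xi$
and of the $D_i$. By Hauser's characterization of weak compactness \cite{Hau},
there is an elementary $j:M\to N$ with critical point $\lambda$ such that $N$
is transitive, $N^{<\lambda}\se N$ and $M,j\in N$. By the $\lambda$-c.c.,
$N[G]$ is closed under sequences of length $<\lambda$ in $V[G]$. So these two
models have the same $T$ and the same $\Col(\kappa,\lambda)$.

The first $\lambda$ stages of $j(\oR)$ form $\oR$. Let $H$ be generic over
$V[G]$ for the remaining stages, and lift $j$ to $j:M[G]\to N[G][H]$. At stage
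$\lambda$, $H$ adds a generic $c$ for $\Col(\kappa,\lambda)$. We have:
\begin{description}
\item[$(\S)$] If $b\in N[G][H]$ is a $\kappa$-sequence with all proper initial
segments in $T$, then $b$ lies in a $\kappa$-closed extension of $V[G][c]$.
\end{description}
In case (a), $V[G][H]$ is itself such an extension. In case (b), apply $j$ to
$(\dagger)$ and take $\delta=\lambda$. This gives $b\in N[G][c]\se V[G][c]$.

Let $g_\beta$, $\beta\le\alpha$, be induced by $c$. For $\beta<\alpha$ put
$C_\beta=\bigcup\{r(\beta):r\in g_\alpha,\ \beta\in\dom(r)\}$. Define a
function $q$ with domain $j[\alpha]$ by
\[q(j(\beta))=C_\beta\cup\{\lambda\}.\]
Then $q\in N[G][H]$, its domain has cardinality $\le\kappa$ there, and its
values are closed bounded subsets of $j(\lambda)$. For $r\in g_\beta$ we have
$\dom(j(r))=j[\dom(r)]$ and $j(r)(j(\nu))=r(\nu)$. Hence $q\rest j(\beta)$, if
it is a condition, extends $j(r)$ for all $r\in g_\beta$.

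We show by induction on $\beta\le\alpha$ that
$q\rest j(\beta)\in j(\oP_\beta)$. Only (P2) has to be checked. So assume
$\beta<\alpha$ and $q\rest j(\beta)\in j(\oP_\beta)$. Let $g^*$ be any
$j(\oP_\beta)$-generic filter over $N[G][H]$ containing this condition. Lift
$j$ again, to
\[j:M[G][g_\beta]\to N[G][H][g^*].\]
Let $Z$ and $S$ be the values of $\dot Z_\beta$ and $\dot S_\beta$ under
$g_\beta$. We must see that $C_\beta\cup\{\lambda\}$ misses $j(S)$. The set
$j(S)\cap\lambda=S$ is disjoint from $C_\beta$. Suppose $\lambda\in j(S)$.

Then $S\ne\emptyset$. So in $V[G][g_\beta]$ player $\II$ does not win $\mg(Z)$,
and $S=S(Z)$. By the claim for $\beta$, the solutions witnessing membership in
$S$ belong to $V_\lambda[G]$. By elementarity, $\lambda\in j(S)$ has a witness
\[b\in j(V_\lambda[G])\se N[G][H].\]
The finite subsets of $\lambda\times\lambda$ which are in $j(Z)$ are exactly
the members of $Z$, so $b$ is a $\lambda$-solution of $Z$. Also
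$j(t_\xi)=t_\xi$ for $\xi<\lambda$, so by (\ref{approx}) all proper initial
segments of $b$ are in $T$. By $(\S)$ and $(\ddagger)$, $b$ lies in a
$\kappa$-closed extension of $V[G][g_\beta]$. By Lemma~\ref{crit}, $\II$ wins
$\mg(Z)$ in $V[G][g_\beta]$. This is a contradiction.

So $q\in j(\oP_\alpha)$, and $q\le j(r)$ for all $r\in g_\alpha$. The filter
$g_\alpha$ contains $p$ and meets each $D_i$. Hence $q\le j(p)$ and
$q\in j(D_i)$ for all $i<\kappa$. As $j(\kappa)=\kappa$, elementarity yields an
extension of $p$ in $\bigcap_{i<\kappa}D_i$. The claim is proved.

\medskip\noindent{\bf The final model.}
Let $g$ be $\oP_{\lambda^+}$-generic over $V[G]$. By Claim~\ref{dist} and the
chain condition, $g$ adds no $\kappa$-sequences of ordinals. So $\lambda$ is
still $\kappa^+$. In case (b) we still have $2^{\aleph_0}=\aleph_2$, and
Martin's Axiom persists because it need only be checked for posets on
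$\omega_1$.

Let $Z\in V[G][g]$ be the value of $\dot Z_\beta$. Suppose $\II$ wins $\mg(Z)$
in $V[G][g\cap\oP_\beta]$. Her strategy still wins in $V[G][g]$, since there
are no new positions and a lost play has a lost proper initial segment. Suppose
she does not win there. Then coordinate $\beta$ of $g$ gives a closed set
disjoint from $S(Z)$. It is unbounded, since any large enough successor ordinal
can be added to $p(\beta)$. The set $S(Z)$ is the same in both models, so $\I$
wins $\mg(Z)$ in $V[G][g]$ by Lemma~\ref{crit}.
\fin

\section{A non-determined $\EFG{\omega_1}$ with $\ma$ and $\mb$ trees of
cardinality $\aleph_2$.}

Let $\mc$ be a family of nonempty countable closed subsets of $\omega_2$, such
that $c\cap(\beta+1)\in\mc$ whenever $\beta\in c\in\mc$. Under end-extension
$\mc$ is a tree. We identify a branch with its union $C$. Thus $C$ has order
type $\omega_1$, is closed in its supremum, and its {\em segments}
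$C\cap(\beta+1)$, $\beta\in C$, are in $\mc$.

\begin{lemma}\label{trees}
Suppose $|\mc|\le\aleph_2$ and:
\begin{description}
\item[(C1)] For each $F:\mc\to\omega_2$ there is a branch $C$ with
$F(c)<\sup C$ for all segments $c$ of $C$.
\item[(C2)] $\Col(\omega_1,\omega_2)$ forces that no branch of $\mc$ is cofinal
in $\omega_2^V$.
\end{description}
Then $\EFG{\omega_1}$ is non-determined for some trees $\ma$ and $\mb$ of
cardinality $\aleph_2$.
\end{lemma}

\proof
If $c$ has an element greater than $\alpha$, let $p_\alpha(c)$ be the shortest
initial segment of $c$ which has such an element. Let
$X_\alpha=\{p_\alpha(c):c\in\mc,\ \max c>\alpha\}$. By (C1) this set is not
empty. Regard the finite subsets of $X_\alpha$ as the vector space over the
two-element field with basis $X_\alpha$. For $\alpha<\beta$ extend
$p_\alpha:X_\beta\to X_\alpha$ linearly. The extension preserves the parity of
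a set and does not increase its size.

Let $\ma$ consist of the pairs $(\alpha,u)$ with $\alpha<\omega_2$ and
$u\se X_\alpha$ of finite even size. Define $\mb$ likewise with odd size. Order
both by
\[(\alpha,u)<(\beta,v)\iff\alpha<\beta\mbox{ and }u=p_\alpha(v).\]
These are trees of cardinality $\aleph_2$ in which $(\alpha,u)$ has height
$\alpha$. If $c$ is a member or a branch of $\mc$, then
$f_c(\alpha,u)=(\alpha,u\bigtriangleup\{p_\alpha(c)\})$ defines an isomorphism
between the parts of $\ma$ and $\mb$ below height $\sup c$.

\begin{claim}
$\I$ does not win $\EFG{\omega_1}$.
\end{claim}

Let $\tau$ be a strategy of $\I$. For $c\in\mc$ let $\II$ answer $\tau$ by
$f_c$ until a move of height $\ge\max c$ is made. Let $F(c)$ be the height of
this move, or $0$ if there is none. Take $C$ as in (C1), and let $\II$ answer
$\tau$ by $f_C$. Suppose there is a first move of height $\ge\sup C$. The
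countably many earlier moves have heights below $\max c$ for some segment $c$
of $C$. Then $F(c)\ge\sup C$, a contradiction. So she can use $f_C$ throughout,
and she wins the play.

\begin{claim}
$\II$ does not win $\EFG{\omega_1}$.
\end{claim}

Otherwise, by Proposition~\ref{basic}, $\Col(\omega_1,\omega_2)$ adds an
isomorphism $f:\ma\to\mb$. Write $f(\alpha,\emptyset)=(\alpha,u_\alpha)$. Then
$u_\alpha=p_\alpha(u_\beta)$ for $\alpha<\beta$. In the extension $\omega_2^V$
has uncountable cofinality, so the nondecreasing odd numbers $|u_\alpha|$ are
constant from some $\alpha_0$ on. For $\alpha_0\le\alpha<\beta$ the map
$p_\alpha$ is therefore a bijection from $u_\beta$ onto $u_\alpha$. The
preimages of one element of $u_{\alpha_0}$ form a chain in $\mc$. Its union is
a branch cofinal in $\omega_2^V$, contrary to (C2).
\fin

The statement that $I[\omega_2]$ contains a stationary subset of
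$S^{\omega_2}_{\omega_1}$ reads as follows:
\begin{description}
\item[(A)] There are countable sets $a_\xi\se\omega_2$, $\xi<\omega_2$, such
that stationarily many $\delta<\omega_2$ have a cofinal subset $e_\delta$ of
order type $\omega_1$ with all proper initial segments in
$\{a_\xi:\xi<\delta\}$.
\end{description}

\begin{theorem}\label{non}
Each of the following implies that $\EFG{\omega_1}$ is non-determined for some
trees $\ma$ and $\mb$ of cardinality $\aleph_2$.
\begin{description}
\item[(a)] PFA.
\item[(b)] $2^{\aleph_0}>\aleph_2$ and {\rm(A)}.
\item[(c)] $V$ is a c.c.c.\ extension, with a new real, of a model $W$ of
$2^{\aleph_0}\le\aleph_2$.
\end{description}
\end{theorem}

\proof
In each case we find a family $\mc$ as in Lemma~\ref{trees}.

(a) By Shelah's club guessing theorem \cite{ShCA} there are increasing cofinal
maps $\eta_\delta:\omega\to\delta$, $\delta\in S^{\omega_2}_\omega$, such that
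every cub subset of $\omega_2$ contains the range of one of them. Let $\mc$
consist of the nonempty countable closed $c\se\omega_2$ which, for each limit
point $\delta$ of $c$, miss infinitely many of the intervals
$[\eta_\delta(n),\eta_\delta(n+1))$. PFA implies $2^{\aleph_0}=\aleph_2$
(Todor\v cevi\'c, Veli\v ckovi\'c; see \cite{Jech}), so $|\mc|=\aleph_2$.

We check that $\mc$ is a proper forcing. Let $N\prec H(\chi)$ be countable with
$c,\mc\in N$, and let $\delta=\sup(N\cap\omega_2)$. Extend $c$ in $\omega$
steps inside $N$. At step $k$, first enter the $k$th dense open set of $N$.
Then choose $n\ge k$ with $\eta_\delta(n)$ above the current maximum, and add
one element of $N\cap\omega_2$ above $\eta_\delta(n+1)$. The union together
with $\delta$ is a condition which extends an element of $D\cap N$ for every
dense open $D\in N$. So $\mc$ is proper and adds no $\omega$-sequences of
ordinals.

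The generic set is cofinal in $\omega_2^V$, so it has order type $\omega_1$.
Hence, given $F$ and $i<\omega_1$, densely many $c$ have an initial segment
$c'$ of type $i+1$ with $F(c')<\max c$. A filter meeting these $\aleph_1$ dense
sets gives (C1).

For (C2), suppose $p$ forces that $\dot C$ is a cofinal branch. Take a
continuous chain $\la M_\alpha:\alpha<\omega_2\ra$ of elementary submodels of
$H(\chi)$ of cardinality $\aleph_1$, with $p,\dot C\in M_0$ and
$\alpha\se M_\alpha$. Choose $\delta$ such that $M_\alpha\cap\omega_2=\alpha$
for every $\alpha$ in the range of $\eta_\delta$. By elementarity there is a
descending sequence of conditions $p_n\in M_{\eta_\delta(n+1)}$ below $p$ such
that $p_n$ forces some ordinal of $[\eta_\delta(n),\eta_\delta(n+1))$ into
$\dot C$. A lower bound forces that $\dot C\cap(\delta+1)$ is a segment of
$\dot C$ meeting all these intervals. This contradicts the definition of $\mc$.

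(b) Let $\mc$ consist of the sets $\overline{a_\xi}\cap(\beta+1)$ with
$\beta\in\overline{a_\xi}$, where the bar denotes closure. Given $F$, for a cub
set of $\delta$ we have $F(c)<\delta$ whenever $c$ comes from an $a_\xi$ with
$\xi<\delta$. Choose such a $\delta$ as in (A). The closure of $e_\delta$ in
$\delta$ witnesses (C1). Since $|\mc|<2^{\aleph_0}$, Lemma~\ref{silver} shows
that the collapse adds no branch. The branches in $V$ are bounded in
$\omega_2$, so (C2) holds.

(c) Let $\mc$ consist of the nonempty countable closed subsets of $\omega_2$ in
$W$. By the chain condition, any $F:\mc\to\omega_2$ is bounded pointwise by a
function in $W$. For that function a branch as in (C1) is built in $W$ by
recursion.

For (C2), fix in $W$ surjections $h_\beta:\omega_1\to\beta+1$ for
$\beta<\omega_2$. Suppose the collapse adds a cofinal branch with increasing
enumeration $\la\beta_i:i<\omega_1\ra$. The sets
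$x_i=\bigcup_{k<i}h_{\beta_k}[i]$ belong to $W$, and they form a continuous
chain of countable sets with union $\omega_2^V$. But by a theorem of Gitik
\cite{Git}, the existence of a real outside $W$ implies that
$[\omega_2]^{\aleph_0}\setminus W$ is stationary in $V$. This set stays
stationary after $\omega_1$-closed forcing, so it contains some $x_i$, a
contradiction.
\fin

\noindent{\bf Remark.}
The principle (A) follows from $2^{\aleph_0}\le\aleph_2$, and it survives any
forcing which preserves $\omega_1$ and the stationary subsets of $\omega_2$.
Under (A), Theorems~\ref{det} and \ref{non} show that the values of the
continuum compatible with $n(\omega_1)=\aleph_3$ are exactly $\aleph_1$ and
$\aleph_2$, granting a weakly compact cardinal. Mitchell \cite{Mit} proved that
(A) can fail. Whether Theorem~\ref{non}(b) holds without (A) remains open.

\begin{thebibliography}{99}
\bibitem{AS} U. Abraham and S. Shelah, Forcing closed unbounded sets,
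{\em J. Symbolic Logic} 48 (1983).
\bibitem{Bau} J. Baumgartner, Applications of the proper forcing axiom, in
{\em Handbook of Set-Theoretic Topology}, North-Holland, 1984.
\bibitem{BMR} J. Baumgartner, J. Malitz and W. Reinhardt, Embedding trees in
the rationals, {\em Proc. Nat. Acad. Sci. USA} 67 (1970).
\bibitem{GLS} T. Gilton, M. Levine and \v S. Stejskalov\'a, Trees and
stationary reflection at double successors of regular cardinals,
arXiv:2103.15728.
\bibitem{Git} M. Gitik, Nonsplitting subset of ${\cal P}_\kappa(\kappa^+)$,
{\em J. Symbolic Logic} 50 (1985).
\bibitem{Hau} K. Hauser, Indescribable cardinals and elementary embeddings,
{\em J. Symbolic Logic} 56 (1991).
\bibitem{Hyt} T. Hyttinen, Games and infinitary languages, {\em Ann. Acad.
Sci. Fenn. Ser. A I Math. Dissertationes} 64 (1987).
\bibitem{HSV} T. Hyttinen, S. Shelah and J. V\"a\"an\"anen, More on the
Ehrenfeucht-Fra\"\i ss\'e game of length $\omega_1$, {\em Fund. Math.} 175
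(2002), 79--96.
\bibitem{Jech} T. Jech, {\em Set Theory}, third edition, Springer, 2003.
\bibitem{Mag} M. Magidor, Reflecting stationary sets, {\em J. Symbolic Logic}
47 (1982).
\bibitem{MSV} A. Mekler, S. Shelah and J. V\"a\"an\"anen, The
Ehrenfeucht-Fra\"\i ss\'e-game of length $\omega_1$, {\em Trans. Amer. Math.
Soc.} 339 (1993), 567--580.
\bibitem{Mit} W. Mitchell, $I[\omega_2]$ can be the nonstationary ideal on
$\mathrm{Cof}(\omega_1)$, {\em Trans. Amer. Math. Soc.} 361 (2009).
\bibitem{ShCA} S. Shelah, {\em Cardinal Arithmetic}, Oxford University Press,
1994.
\bibitem{Sh907} S. Shelah, EF equivalent not isomorphic pair of models,
arXiv:0705.4126.
\end{thebibliography}
\end{document}
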